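\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\clB}{\overline B}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\title[Non-compact convex hulls and singular points]{Non-compact convex hulls and singular points of CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 51F99, 52A05, 58B20}
\keywords{Hadamard space, convex hull, pinched curvature, Hilbert manifold}

\begin{document}
\begin{abstract}
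We construct a CAT($-1$) space which is a smooth three-dimensional
Riemannian manifold away from one point and in which the closed convex hull
of three points is not compact. The singular point cannot be avoided: closed
convex hulls of compact sets are compact in every complete CAT(0) space whose
curvature is locally bounded below. This includes all negatively pinched
CAT(0) spaces and all CAT(0) Hilbert manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Goodwin \cite{Goo26} recently found a complete CAT(0) space in which a finite
set has a non-compact closed convex hull, settling a problem recorded by
Gromov \cite[6.B$_1$(f)]{Gro93}. Three points are enough, as shown by Lytchak
\cite{Lyt26} and, independently, in the revised version of \cite{Goo26}. In
Lytchak's example the hull contains a whole neighborhood of a point at which
the space is not locally compact. For a weaker notion of non-positive
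curvature, an example had been given earlier by Basso--Krifka--Soultanis
\cite{BKS24}.

The spaces in \cite{Goo26,Lyt26} are Euclidean cones over graphs, so they
branch along infinitely many rays. How regular can an example be? Petrunin
\cite[Section~12]{Pet25} suggested that there might be one with pinched
negative curvature in the sense of Alexandrov, and the question whether
smoothness restores the familiar behavior of convex hulls is raised in
\cite[Section~1]{Goo26}. In this note we show that one singular point is both
sufficient and necessary.

The first result improves the main theorem of \cite{Lyt26} by replacing the
graph with a smooth surface.

\begin{theorem}\label{thm:example}
There exist a complete, non-compact, smooth Riemannian surface $Y$ of
non-positive curvature and injectivity radius at least $\pi$, and a
three-point set $A\subset Y$, for which the following holds.

Let $X$ be the Euclidean or the hyperbolic cone over $Y$, and place $A$ on the
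unit sphere about the tip $o$. Then the convex hull of $A$ in $X$ contains a
neighborhood of $o$, and its closure is not compact.

The hyperbolic cone is a geodesically complete CAT($-1$) space, and it is a
smooth three-dimensional Riemannian manifold away from $o$.
\end{theorem}

Following Jost \cite{Jos94}, we say that a complete CAT(0) space has
\emph{property} (CH) if the closed convex hull of each compact subset is
compact. The second result marks the limits of Theorem~\ref{thm:example}.

\begin{theorem}\label{thm:compact}
A complete CAT(0) space $X$ has property \textup{(CH)} in each of the
following cases.
\begin{enumerate}
\item Every point of $X$ has a neighborhood on which the curvature is bounded
below.
\item There is a compact set $Q\subset X$ such that, for every $\eta>0$, the
curvature is bounded below on $\{x:d(x,Q)>\eta\}$.
\item The complement of some point of $X$ is locally isometric to a smooth
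Riemannian surface.
\end{enumerate}
\end{theorem}

Part (1) depends on the fact that (CH) is a local property. This holds
without any further assumption on the space.

\begin{theorem}\label{thm:local}
Let $C$ be the closed convex hull of a compact subset of a complete CAT(0)
space. If $C$ is not compact, then there is a point $o\in C$ such that every
neighborhood of $o$ in $C$ contains a finite set with non-compact closed
convex hull.
\end{theorem}

We add some remarks on the statements and their proofs.
\begin{itemize}
\item Lower curvature bounds are meant in the sense of Alexandrov; see
Section~\ref{sec:lower}. No assumption is made on dimension or on
extendability of geodesics, and the bound in
Theorem~\ref{thm:compact}(1) may depend on the point. In particular, the
pinched example envisaged in \cite{Pet25} does not exist.

\item Theorem~\ref{thm:compact}(1) applies to every complete, simply
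connected Riemannian Hilbert manifold of non-positive sectional curvature.
Property (CH) was known for Hilbert spaces and for Hilbertian symmetric spaces
with non-positive curvature operator \cite[Proposition~2.20]{Duc18}.

\item By the three parts of Theorem~\ref{thm:compact}, an example which is
smooth away from one point must really be singular at that point, its smooth
part cannot have pinched curvature, and its smooth part cannot be
two-dimensional.

\item Under a global lower curvature bound we prove a dimension-free
estimate. For any bounded set $A$, the set obtained after $n$ rounds of adding
geodesics is $O((\log n/n)^{1/3})$-dense in the convex hull of $A$; see
Proposition~\ref{prop:uniform}. The constant depends only on the curvature
bound and the diameter of $A$.

\item The graph of \cite{Lyt26}, which is based on Goodwin's construction, is
the starting point for Theorem~\ref{thm:example}; we quote it as
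Proposition~\ref{prop:graph}. The work lies in closing it up to a surface
without boundary in such a way that the hull reaches every direction at a
uniform distance from $o$. For this we use half-planes whose curvature is
unbounded below. Unbounded curvature was used to enlarge convex hulls by
Ancona \cite{Anc94} and Borb\'ely \cite{Bor98}.

\item The proof of Proposition~\ref{prop:uniform} adapts Maurey's empirical
method \cite{Pis81}. It uses discrete martingales in the sense of
\cite{Stu02} and iterated random midpoints, compare \cite{EH99}, but no result
from these papers is needed.
\end{itemize}

\section{Convex hulls}\label{sec:hulls}

\subsection{Notation}
CAT($\kappa$) spaces are assumed to be complete; our reference for them is
\cite{BH99}. Surfaces have no boundary and need not be orientable. We write
$\clB_r(x)$ for closed balls and $d_x$ for the function $d(x,\cdot)$.

Let $X$ be a CAT(0) space, and let $xy$ denote the geodesic from $x$ to $y$.
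For $A\subset X$ we put
\begin{equation}\label{eq:iteration}
 A_1=A,\qquad A_{n+1}=\bigcup_{x,y\in A_n}xy.
\end{equation}
The union of these sets is the convex hull $\conv A$, and its closure is
denoted by $\cconv A$. If $A$ is compact, then so is every $A_n$, because
geodesics depend continuously on their endpoints.

If $m\in yy'$ and $d(y,m)=t\,d(y,y')$, then for every $z\in X$
\begin{equation}\label{eq:cat}
 (1-t)\,d_z^2(y)+t\,d_z^2(y')-d_z^2(m)\geq t(1-t)\,d(y,y')^2.
\end{equation}
We also use that the distance between two linearly parametrized geodesics is a
convex function. In particular, balls are convex, and the distance to a convex
set is a convex function.

\subsection{The surface to be constructed}
Let $E,E'$ be subsets of a Riemannian surface. We say that $E$ \emph{spans}
$E'$ if there are sets $E_0=E,E_1,E_2,\ldots$ whose union contains $E'$, and
numbers $\beta_i$ with
\begin{equation}\label{eq:beta}
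 0<\beta_i<\frac\pi2,\qquad\sum_{i=1}^\infty\beta_i^2<\infty,
\end{equation}
such that every point of $E_i$, $i\geq1$, lies on a possibly constant geodesic
of length at most $2\beta_i$ with endpoints in $E_{i-1}$. This is the type of
length control used in \cite{Goo26,Lyt26}.

\begin{proposition}\label{prop:surface}
There exist a complete, connected, non-compact, smooth Riemannian surface $Y$
and subsets $A\subset G\subset Y$ such that
\begin{enumerate}
\item $Y$ has non-positive curvature, and all closed curves in $Y$ of length
less than $2\pi$ are contractible;
\item $A$ has three points, $A$ spans $G$, and $G$ spans $Y$.
\end{enumerate}
\end{proposition}

Section~\ref{sec:construction} is devoted to the proof.

\subsection{Passage to the cone}
The argument below follows \cite[Section~2.3]{Lyt26}. For the Euclidean and
the hyperbolic cone, that is, the $\kappa$-cones with $\kappa=0$ and
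$\kappa=-1$, see \cite[Chapter~I.5]{BH99}.

\begin{proof}[Proof of Theorem~\ref{thm:example}, assuming
Proposition~\ref{prop:surface}]
The universal cover of $Y$ is CAT(0). By (1), the covering map preserves all
distances not exceeding $\pi$, so the injectivity radius of $Y$ is at least
$\pi$. A triangle of perimeter less than $2\pi$ lifts to a triangle in the
cover, with the same distances between its points. Thus $Y$ is CAT(1), and its
$\kappa$-cone $X$ is CAT($\kappa$) by Berestovskii's theorem
\cite[Theorem~II.3.14]{BH99}.

Away from $o$, the cone is locally isometric to $(0,\infty)\times Y$ with the
smooth metric $dr^2+r^2g_Y$ or $dr^2+\sinh^2(r)\,g_Y$. Two points whose
directions are at distance at least $\pi$ in $Y$ are joined by a geodesic
through $o$. Since $Y$ is unbounded, geodesics can be extended through $o$ as
well, and $X$ is geodesically complete.

Denote by $(t,y)$ the point in direction $y\in Y$ whose distance from $o$ is
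$t$ in the Euclidean case and $\operatorname{artanh}t$ in the hyperbolic case.
The cone over a geodesic $yz$ of length less than $\pi$ is a convex sector of
the model plane. Geodesics in this sector are straight lines in the polar
coordinates $(t,y)$; in the hyperbolic case this is the Klein model.

Let $C$ be the convex hull of $A$ in $X$, and set
\[
 Y_t=\{y\in Y:(t',y)\in C\text{ for some }t'\geq t\}\qquad(t>0).
\]
Suppose that $y,z\in Y_t$ are joined by a geodesic of length at most
$2\beta<\pi$. Choose points $(t',y),(t'',z)\in C$ with $t',t''\geq t$. Their
orthogonal projections to the bisector of the sector are at least
$t\cos\beta$, so the same is true along the chord between them. This chord
lies in $C$ and meets every direction of $yz$. Hence
$yz\subset Y_{t\cos\beta}$.

Under \eqref{eq:beta}, the product $\prod_i\cos\beta_i$ is positive. Thus, if
$E\subset Y_t$ spans $E'$, then $E'\subset Y_{t'}$ for some $t'>0$. Applying
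this twice, we find $t_*>0$ with $Y=Y_{t_*}$.

Since $Y$ is unbounded, $C$ contains two points joined by a geodesic through
$o$. Therefore $C$ contains $o$ and all points $(t,y)$ with $t\leq t_*$, which
together form a closed ball about $o$. An infinite subset of $Y$ with pairwise
distances at least $\pi$ yields infinitely many points in this ball whose
pairwise distances equal its diameter. So the closure of $C$ is not compact.
\end{proof}

\section{Construction of the surface}\label{sec:construction}

\subsection{The graph}
By a \emph{vertex} of a metric graph we mean a point of degree at least three,
and the \emph{edges} are the arcs into which the vertices divide the graph.
The \emph{girth} is the infimum of the lengths of simple closed curves. We use
the following result.

\begin{proposition}[{\cite[Section~3]{Lyt26}}]\label{prop:graph}
There exist a connected, unbounded metric graph $G$ of girth at least $2\pi$,
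in which every bounded set meets only finitely many edges, a sequence
$(\beta_i)$ satisfying \eqref{eq:beta}, and subsets
$G_0\subset G_1\subset\cdots$ with union $G$ such that
\begin{enumerate}
\item $A=G_0$ consists of three points, and $G_1$ is a circle;
\item $G_i$ arises from $G_{i-1}$ by attaching finitely many intervals of
length at most $2\beta_i$ along their endpoints. The interiors of these
intervals are disjoint from $G_{i-1}$ and from each other.
\end{enumerate}
\end{proposition}

Our $G_1$, $G_2$ and $G_{n+3}$ are the graphs called $H_0$, $H_1$ and $G_n$ in
\cite{Lyt26}, and the numbers $\beta_i$ are the same as there.

Fix $\lambda\in(1,2)$ such that $\lambda^2\beta_i<\pi/2$ for all $i$, and
multiply all lengths in $G$ by $\lambda$. The girth is now at least
$2\pi\lambda$. Our first task is to remove the vertices of degree three.

\begin{lemma}\label{lem:degree}
By attaching intervals of length one with endpoints in $G$, we can obtain a
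graph $\Gamma$ of girth at least $2\pi\lambda$ in which all vertices have
degree at least four and every bounded set meets only finitely many edges.
\end{lemma}

\begin{proof}
We attach the intervals one at a time. At step $k$, take a vertex $v$ of
degree three. The current graph is unbounded, so there is a point $w\in G$ of
degree two whose distance in the current graph from both $v$ and $A$ is at
least $2\pi\lambda+k$. Join $v$ to $w$ by an interval of length one. This
preserves the girth bound, and the degrees of $v$ and $w$ become four and
three. We order the steps so that each vertex of degree three, old or new, is
treated at some step.

In the limit, every bounded subset of $G$ contains only finitely many
endpoints of new intervals. A path of length at most $T$ traverses at most $T$
new intervals. By induction on their number, the paths of length at most $T$
starting in $A$ meet only finitely many edges altogether. Finally, each simple
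closed curve appears at a finite step, so the girth bound holds in $\Gamma$.
\end{proof}

The intervals from Proposition~\ref{prop:graph} and Lemma~\ref{lem:degree}
will be called \emph{generating intervals}. Every edge of $\Gamma$ lies in
$G_1$ or in a generating interval, and thus has length at most $3\pi$. Every
vertex $v$ lies either on the circle $G_1$ or in the interior of exactly one
later generating interval. The two half-edges at $v$ which belong to this
circle or interval are called \emph{straight}.

\subsection{A thickening without closed boundary curves}
At every vertex, choose a cyclic order of the half-edges in which the two
straight ones are not neighbors. This is possible because the degree is at
least four. A pair of neighboring half-edges is called a \emph{corner}.

Replace each vertex by a disc and each edge by a band, attached to the discs
in the chosen cyclic orders. Each band can be glued in two ways, which differ
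by a half-twist. The result is a two-dimensional manifold with boundary. Each
of its boundary components follows a closed or a bi-infinite edge path in
$\Gamma$. Taken together, these paths traverse every edge twice and every
corner once.

The next lemma is an infinite version of the classical twisting argument which
produces embeddings of finite graphs with a single face; compare
\cite{Edm65}.

\begin{lemma}\label{lem:twist}
The bands can be glued so that no boundary component is compact.
\end{lemma}

\begin{proof}
Start with any gluing, and let $b$ be a compact boundary component. Some band
has one side on $b$ and the other side on a different component $b'$. Indeed,
otherwise $b$ would contain all corners at each vertex that it visits, and it
would visit all neighbors of such a vertex. This is impossible, since $\Gamma$
is connected and infinite. Regluing this band with a half-twist replaces its
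side in $b'$ by a path running once through the rest of $b$. Thus $b$ and $b'$
merge into one component, and the other components do not change.

Choose a sequence of corners in which every corner occurs infinitely often. If
the $k$-th corner lies on a compact component at step $k$, merge this
component with another one as above. Once the two sides of a band lie on the
same component, they do so at all later steps. Hence each band is reglued at
most once, and there is a limit gluing.

Suppose that the limit has a compact component $b$. From some step on, the
finitely many bands along $b$ are never reglued, so $b$ is a component at all
these steps. But a corner of $b$ occurs later in the sequence, and then one of
these bands is reglued, a contradiction.
\end{proof}

We fix such a gluing, and we refer to the resulting bi-infinite edge paths as
\emph{boundary paths}. Both halves of a boundary path have infinite length,
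since it uses each edge at most twice and bounded sets meet only finitely many
edges.

\subsection{Attaching half-planes}
Choose a smooth convex function $f\colon\R\to(0,\infty)$ with $f'>0$ and
\begin{equation}\label{eq:f}
 f(r)=e^{r^3}\quad(r\leq-2),\qquad f(r)=r\quad(r\geq1).
\end{equation}
Such a function exists: both given pieces are convex and increasing, and the
tangent line at the end of either piece passes strictly below the end of the
other. Let $P$ be the plane with the metric
\[
 dr^2+f(r)^2\,d\theta^2\qquad(r,\theta\in\R).
\]
Its curvature is $-f''/f\leq0$. The part $\{r\geq1\}$ is flat, with
$(r,\theta)$ as local polar coordinates.

For $R>3\pi$, put $\psi=\arcsin(3\pi/(2R))$. Fix $R$ so large that
\begin{equation}\label{eq:R}
 \psi<\frac\pi4,\qquad R\cos\psi-\pi>1,\qquad
 \frac{R}{(R\cos\psi-\pi)\cos\psi}\leq\lambda.
\end{equation}

Consider a boundary path with consecutive edge lengths $\ell_j$,
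$j\in\mathbb Z$. Define $\psi_j\in(0,\psi]$ by $2R\sin\psi_j=\ell_j$, and
choose numbers $\theta_j$ with $\theta_{j+1}-\theta_j=2\psi_j$. The straight
chord from $(R,\theta_j)$ to $(R,\theta_{j+1})$ has length $\ell_j$ and lies in
$\{R\cos\psi\leq r\leq R\}$. Since $\theta_j\to\pm\infty$, these chords form
the graph of a function $r=r(\theta)$ on $\R$. The closed region below this
graph is the \emph{face} of the boundary path. Its interior angles are
\begin{equation}\label{eq:angles}
 \pi-\psi_{j-1}-\psi_j\in(\pi/2,\pi).
\end{equation}

Glue each face to $\Gamma$ along its boundary path, and equip the resulting
surface $Y_0$ with the length metric. Away from the vertices of $\Gamma$, it
is a smooth Riemannian surface of non-positive curvature. Near each vertex it
is a flat cone. By \eqref{eq:angles} and the choice of the cyclic orders, the
straight half-edges divide the total angle at the vertex into two angles, each
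greater than $\pi$.

\begin{lemma}\label{lem:singular}
Closed balls in $Y_0$ are compact, and all closed curves in $Y_0$ of length
less than $2\pi$ are contractible.
\end{lemma}

\begin{proof}
Moving the points of each face along the lines $\theta=\mathrm{const}$ to its
boundary defines a deformation retraction $\varrho\colon Y_0\to\Gamma$. Along
a chord, the derivative of arclength with respect to $\theta$ is at most
$R/\cos\psi$. A point of a face within distance $T$ of $\Gamma$ satisfies
$r\geq R\cos\psi-T$. Hence, on the $T$-neighborhood of $\Gamma$, the map
$\varrho$ multiplies lengths of curves by at most
\[
 L(T)=\frac{R}{f(R\cos\psi-T)\cos\psi}.
\]

It follows that $\varrho$ maps a ball of radius $T$ centered on $\Gamma$ into
finitely many edges. Thus the ball lies in finitely many compact pieces of
faces, given by $\theta_j\leq\theta\leq\theta_{j+1}$ and
$r\geq R\cos\psi-T$. This proves the first claim.

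A closed curve which avoids $\Gamma$ lies in the interior of a face and is
contractible. A closed curve of length less than $2\pi$ which meets $\Gamma$
lies in the $\pi$-neighborhood of $\Gamma$. By \eqref{eq:R} we have
$L(\pi)\leq\lambda$. So the image of the curve under $\varrho$ is shorter than
the girth of $\Gamma$, and is therefore contractible.
\end{proof}

\subsection{Smoothing the vertices}
Choose radii $\ell_v\in(0,1/2)$ such that the balls $\clB_{\ell_v}(v)$ about
the vertices are pairwise disjoint flat conical discs, which meet $\Gamma$
only in the half-edges at $v$ and contain no point of $A\setminus\{v\}$. In
each corner at $v$, join the two points of $\Gamma$ at distance $\ell_v$ from
$v$ by a straight segment, which we call a \emph{crossbar}. The crossbars have
length less than one. By \eqref{eq:angles}, they bound a polygon with $v$ in
its interior.

Choose $\varepsilon_v>0$ so that $D_v=\clB_{\varepsilon_v}(v)$ lies in the
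interior of this polygon, and so that
\begin{equation}\label{eq:eps}
 \sum_{v\in I}2\varepsilon_v\leq(\lambda-1)\operatorname{length}(I)
\end{equation}
for every generating interval $I$. This can be arranged, because each such
interval contains finitely many vertices and each vertex lies on finitely many
of them.

Fix a vertex $v$. Since both angles between the straight half-edges exceed
$\pi$, the metric of $D_v$ can be written as
\[
 ds^2+s^2a(\xi)^2\,d\xi^2,\qquad
 0\leq s\leq\varepsilon_v,\quad\xi\in\R/2\pi\mathbb Z,
\]
where $a>1$ is smooth and the straight half-edges are given by $\xi=0$ and
$\xi=\pi$. Choose $c\in(0,\varepsilon_v)$ with
$2c<(\min a-1)\varepsilon_v$, and a smooth convex function $\chi$ with
$\chi(u)\geq|u|$ for all $u$ and $\chi(u)=|u|$ for $|u|\geq c$. Put
\[
 M(x,y)=\frac{x+y+\chi(x-y)}2,\qquad
 w(\sigma,\xi)=M\bigl(\sigma,\,a(\xi)(\sigma-c)\bigr).
\]
The function $M$ is a convex smoothing of the maximum. Hence $w$ is smooth,
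convex in $\sigma$, and satisfies $w\geq\max\{\sigma,a(\xi)(\sigma-c)\}$.
Moreover, $w=\sigma$ near $\sigma=0$, and $w=a(\xi)(\sigma-c)$ near
$\sigma=\varepsilon_v+c$. Therefore
\[
 d\sigma^2+w(\sigma,\xi)^2\,d\xi^2,\qquad0\leq\sigma\leq\varepsilon_v+c,
\]
is a smooth metric of curvature $-w_{\sigma\sigma}/w\leq0$ on a disc. Near the
boundary it agrees with the metric of $D_v$ under $s=\sigma-c$. We replace
$D_v$ by this disc, for which we keep the name $D_v$. Its radial lines are
geodesics, and the lines $\xi=0$ and $\xi=\pi$ form one geodesic through the
center.

Doing this at all vertices, we obtain a connected, non-compact, smooth
Riemannian surface $Y$ of non-positive curvature. We regard $\Gamma$ as a
subset of $Y$ by extending its half-edges radially to the new centers.

\begin{lemma}\label{lem:smooth}
The surface $Y$ is complete, and all closed curves in $Y$ of length less than
$2\pi$ are contractible. Every generating interval is a geodesic in $Y$, whose
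length has grown by a factor of at most $\lambda$.
\end{lemma}

\begin{proof}
Define $q\colon Y\to Y_0$ by $s=\max\{\sigma-c,0\}$ on each disc $D_v$, and as
the identity elsewhere. The map $q$ is proper and homotopic to a
homeomorphism. It is $1$-Lipschitz because $w\geq a(\xi)(\sigma-c)$. Thus the
first two claims follow from Lemma~\ref{lem:singular}.

A generating interval passes through each of its interior vertices along the
straight half-edges, so it is a geodesic. Each half-edge at $v$ has been
lengthened by less than $\varepsilon_v$, and \eqref{eq:eps} gives the length
bound.
\end{proof}

\subsection{Spanning the surface}
It remains to verify the spanning properties. The following estimate will
carry us down the faces.

\begin{lemma}\label{lem:rise}
Consider a unit speed geodesic in $P$ which starts tangentially to the line
$\{r=r_*\}$, and put $g=f(r_*)/f'(r_*)$. For every $\Delta>0$, the geodesic
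reaches the line $\{r=r_*+\Delta\}$ within time $\sqrt{2g\Delta+\Delta^2}$.
\end{lemma}

\begin{proof}
Along the geodesic we have $f(r)^2|\dot\theta|=f(r_*)$ and
$\ddot r=f(r)f'(r)\dot\theta^2>0$. Hence $r$ increases and
$\dot r^2=1-f(r_*)^2/f(r)^2$. By convexity,
$f(r_*+u)\geq f(r_*)(1+u/g)$. So the time needed is at most
\[
 \int_0^\Delta\frac{(g+u)\,du}{\sqrt{(g+u)^2-g^2}}
 =\sqrt{2g\Delta+\Delta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
Lemma~\ref{lem:smooth} gives completeness and (1). By the same lemma, the
intervals attached in the step $G_{i-1}\to G_i$ are geodesics in $Y$ of length
at most $2\lambda^2\beta_i$. The numbers $\lambda^2\beta_i$ satisfy
\eqref{eq:beta}, so $A$ spans $G$.

To see that $G$ spans $Y$, let $E_0=G$ and $E_1=\Gamma$, let $E_2$ be the
union of $\Gamma$ and all crossbars, and let $E_3=\Gamma\cup\bigcup_vD_v$. The
intervals of Lemma~\ref{lem:degree} and the crossbars are geodesics of length
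less than two. Every point of $D_v$ lies on a radial geodesic of length less
than two from the center to a crossbar. Thus the first three steps satisfy the
definition of spanning, with the value $1$ in place of $\beta_i$.

The open set $Y\setminus E_3$ lies in the interiors of the faces and has not
been changed by the smoothing. On it, the coordinate $r<R$ is defined. By
\eqref{eq:f}, there is a constant $K$ with
\[
 \frac{f(r)}{f'(r)}\leq\frac K{1+r^2}\qquad(r\leq R).
\]
Choose $\Delta\in(0,1)$ with $2K\Delta+\Delta^2\leq1$. Set $r_0=R$, and for
$i\geq1$ set
\[
 \Delta_i=\frac\Delta i,\qquad r_i=r_{i-1}-\Delta_i,\qquad
 \gamma_i^2=\Delta_i^2+2\Delta_i\max_{r\in[r_i,r_{i-1}]}\frac K{1+r^2}.
\]
Then $r_i\to-\infty$ and $0<\gamma_i\leq1$. On an interval of length at most
one, the function $1+r^2$ varies by a factor less than three. Hence
\[
 \sum_{i=1}^\infty\gamma_i^2\leq\sum_{i=1}^\infty\Delta_i^2
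 +6K\int_{-\infty}^\infty\frac{dr}{1+r^2}<\infty.
\]

For $i\geq0$, the sets $E_{3+i}=E_3\cup\{x\in Y\setminus E_3:r(x)\geq r_i\}$
are closed, and their union is $Y$. Let $i\geq1$ and
$x\in E_{3+i}\setminus E_{2+i}$, so that $r_i\leq r(x)<r_{i-1}$. Take the
geodesic of $Y$ through $x$ which is tangent to the level line of $r$, and
follow it in both directions until it meets $E_{2+i}$. Up to that moment it is
a geodesic in the part $\{r<r_{i-1}\}$ of $P$. By Lemma~\ref{lem:rise}, it
meets $E_{2+i}$ within time $\gamma_i$ in either direction. Thus $x$ lies on a
geodesic of length at most $2\gamma_i$ with endpoints in $E_{2+i}$, and $G$
spans $Y$.
\end{proof}

\section{Localization}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. The point $o$ will be the
asymptotic center of a sequence in $C$ which stays as far as possible from all
compact sets. If the convex hulls of finite sets near $o$ were compact, we
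could cut the tail of this sequence off $C$ without losing convexity.

\subsection{Limits of distance functions}
Let $A$ be a compact subset of a CAT(0) space, and let $C=\cconv A$. By
\eqref{eq:iteration}, $C$ is separable, and it has finite diameter $D$. Let
$\cH$ be the closure of $\{d_x:x\in C\}$ in the space of functions
$C\to[0,D]$ with the topology of pointwise convergence. All elements of $\cH$
are convex and $1$-Lipschitz. Hence $\cH$ is compact and metrizable, and
convergence in $\cH$ is uniform on compact subsets of $C$.

For a nonempty closed convex set $S\subset C$, put
\[
 m_S(h)=\inf_{z\in S}h(z)\qquad(h\in\cH).
\]
The function $m_S$ is upper semicontinuous, and it is continuous if $S$ is
compact.

\begin{lemma}\label{lem:center}
Each $h\in\cH$ attains its infimum on $S$ at a unique point $p$, and
\[
 h(z)^2\geq m_S(h)^2+d(p,z)^2\qquad(z\in S).
\]
\end{lemma}

\begin{proof}
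Passing to limits, we see that \eqref{eq:cat} holds with $h$ in place of
$d_z$. The case $t=1/2$ shows that minimizing sequences are Cauchy, so $p$
exists and is unique. Applied to the geodesic $pz$, the inequality gives
$t\,h(z)^2-t\,h(p)^2\geq t(1-t)d(p,z)^2$. Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Cutting off a cap}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Choice of the point.} Let $r$ be the maximum of $m_C$ on $\cH$. The set
$Z=\{h\in\cH:m_C(h)=r\}$ is nonempty and compact. Since $C$ is not compact, it
contains a sequence $(x_k)$ with pairwise distances at least some
$\varepsilon_0>0$. Every subsequential limit of the functions $d_{x_k}$ is at
least $\varepsilon_0/2$ on $C$. Hence $r>0$.

Choose a dense sequence $(z_i)_{i\geq1}$ in $C$, and consider the continuous
function
\[
 \Psi(h)=\sum_{i=1}^\infty2^{-i}h(z_i)\qquad(h\in\cH).
\]
Let $h_0\in Z$ maximize $\Psi$ on $Z$, and let $o$ be the minimum point of
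$h_0$ on $C$. Thus $h_0(o)=r$.

Assume that, for some $\rho>0$, all finite subsets of $B=C\cap\clB_\rho(o)$
have compact closed convex hulls. We will derive a contradiction. Fix $R$ with
$r<R<\sqrt{r^2+\rho^2}$.

\emph{Comparison of $B$ with $C$.} We claim that
\begin{equation}\label{eq:mB}
 m_B(h)\leq r\quad\text{whenever }h(o)\leq R,
 \quad\text{with equality only if }h\in Z.
\end{equation}
Let $p$ be the minimum point of $h$ on $B$. If $d(o,p)<\rho$, then $p$ is a
local minimum point of the convex function $h$ on $C$, so $m_B(h)=m_C(h)$. If
$d(o,p)=\rho$, then Lemma~\ref{lem:center} gives
$m_B(h)^2\leq R^2-\rho^2<r^2$. This proves \eqref{eq:mB}.

\emph{Construction of a convex function.} Choose $j$ with
$d(z_j,o)<(R-r)/2$, and put
\[
 \Phi(h)=\Psi(h)-2^{-j}h(z_j)=\sum_{i\neq j}2^{-i}h(z_i)\in[0,D].
\]
Consider the compact set
\[
 E=\{h\in\cH:h(o)=R\}\cup\{d_a:a\in A,\ d(a,o)\leq R\}.
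\]
If $h\in E\cap Z$, then $h(o)=R$, because $m_C(d_a)=0$ for $a\in A$.
Consequently $h(z_j)>(R+r)/2>h_0(z_j)$. Together with
$\Psi(h)\leq\Psi(h_0)$, this gives $\Phi(h)<\Phi(h_0)$.

So the compact set $E'=\{h\in E:\Phi(h)\geq\Phi(h_0)\}$ is disjoint from $Z$.
By \eqref{eq:mB} and upper semicontinuity, there is $\varepsilon>0$ with
$m_B+\varepsilon D<r$ on $E'$. On $E\setminus E'$ we have $m_B\leq r$ and
$\Phi<\Phi(h_0)$. In both cases,
\begin{equation}\label{eq:strict}
 m_B(h)+\varepsilon\Phi(h)<r+\varepsilon\Phi(h_0)\qquad(h\in E).
\end{equation}

Let $S_n$ be the closed convex hull of $o$ and the first $n$ points of a dense
sequence in $B$. By assumption, $S_n$ is compact. The continuous functions
$m_{S_n}$ decrease to $m_B$. Since $E$ is compact, \eqref{eq:strict} remains
true with $S=S_n$ in place of $B$, for some $n$. Using compactness once more,
we find a number $c$ with
\begin{equation}\label{eq:c}
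 m_S(h)+\varepsilon\Phi(h)\leq c<r+\varepsilon\Phi(h_0)\qquad(h\in E).
\end{equation}
The function
\[
 F(x)=m_S(d_x)+\varepsilon\Phi(d_x)
 =d(x,S)+\varepsilon\sum_{i\neq j}2^{-i}d(x,z_i)
\]
is continuous and convex on $C$. By \eqref{eq:c}, we have $F(x)\leq c$ if
$d(x,o)=R$, and also if $x\in A\cap\clB_R(o)$.

\emph{The contradiction.} The set
\[
 C'=\{x\in C:d(x,o)\geq R\ \text{ or }\ F(x)\leq c\}
\]
is closed and contains $A$. It is also convex. Indeed, a geodesic with
endpoints in $C'$ meets $\clB_R(o)$ in a segment or not at all. At both ends
of this segment $F\leq c$, and hence $F\leq c$ along the segment. Therefore
$C'=C$.

Now choose $x_k\in C$ with $d_{x_k}\to h_0$. Then $d(x_k,o)\to r<R$. Since
$o\in S$, we have $m_S(h_0)=r$, and thus
$F(x_k)\to r+\varepsilon\Phi(h_0)>c$. So $x_k\notin C'$ for large $k$, which is
the desired contradiction.
\end{proof}

\section{Compact convex hulls}\label{sec:compact}

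\subsection{Lower curvature bounds}\label{sec:lower}
Let $U$ be an open subset of a CAT(0) space, and let $\kappa>0$. The curvature
is \emph{at least $-\kappa$ on $U$} if, in every closed ball contained in $U$,
triangles are not thinner than their comparison triangles in the plane of
constant curvature $-\kappa$. By the globalization theorem
\cite[Chapter~8]{AKP24}, this is a local condition.

In the comparison plane, the Hessian of $\frac12d_z^2$ is at most
$\sqrt\kappa\,d_z\coth(\sqrt\kappa\,d_z)\leq1+\kappa d_z^2/3$. Hence, for
$z,y,y'$ in such a ball and with the notation of \eqref{eq:cat},
\begin{equation}\label{eq:cbb}
 (1-t)\,d_z^2(y)+t\,d_z^2(y')-d_z^2(m)
 \leq\Bigl(1+\frac{\kappa s^2}3\Bigr)\,t(1-t)\,d(y,y')^2,
\end{equation}
where $s=\max\{d_z(y),d_z(y')\}$. This inequality is the only consequence of
the lower bound that we use.

A complete, simply connected Riemannian Hilbert manifold of non-positive
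sectional curvature is CAT(0); see \cite[Chapters~IX and~XI]{Lan99}. Its
curvature tensor is continuous, hence locally bounded. If the sectional
curvature is at least $-\kappa$ on a ball, then the second variation formula,
applied to a parallel field multiplied by a linear function, gives the same
Hessian bound $1+\kappa d_z^2/3$ there. Thus \eqref{eq:cbb} holds near every
point, with $\kappa$ depending on the point.

\subsection{A uniform estimate}
The next statement does not require $A$ to be compact.

\begin{proposition}\label{prop:uniform}
Let $A$ be a nonempty subset of finite diameter $D$ in a CAT(0) space $X$, and
let $\eta\geq0$. Assume that the curvature is at least $-1$ on
$\{x:d(x,A)>\eta\}$. For $0<\delta\leq1/2$, put
\[
 k=\lceil6+4\log_2(1/\delta)\rceil,\qquad N=\lceil D\delta^{-3}\rceil.
\]
Then $d(x,A_{1+Nk})\leq\eta+(2+12D^2)\delta$ for all $x\in\conv A$.
\end{proposition}

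We keep these assumptions throughout the subsection and write
$u_n=d(\cdot,A_n)$. All measures are probability measures with finite support.
The proposition will follow by iterating the next lemma.

\begin{lemma}\label{lem:step}
Let $n\geq1$ and $x\in\conv A$ satisfy $u_{n+k}(x)>\eta+2\delta$. Then there is
a measure $\mu$ on $\conv A$ such that
\begin{align}
 d_z^2(x)&\leq\int d_z^2\,d\mu-\frac{\delta^2}2\qquad(z\in X),
 \label{eq:gain}\\
 u_{n+k}(x)&\leq\int u_n\,d\mu+5\delta^3.\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
Put $B=\clB_\delta(x)$ and $\omega=3\delta^2<1$. Since $d(x,A)>\eta+2\delta$,
the curvature bound holds on $\clB_{2\delta}(x)$, and $B$ is disjoint from $A$.

\emph{Splittings.} Let $y,y'\in B$, and let $m\in yy'$ with
$d(y,m)=t\,d(y,y')$. A \emph{splitting} of a measure replaces a mass $w$ at
$m$ by the masses $(1-t)w$ at $y$ and $tw$ at $y'$. Its \emph{cost} is
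$wt(1-t)d(y,y')^2$. Suppose that $\nu'$ arises from $\nu$ by finitely many
splittings of total cost $W$. Summing \eqref{eq:cat} and \eqref{eq:cbb}, the
latter with $s\leq3\delta$, gives
\begin{equation}\label{eq:split}
 W\leq\int d_z^2\,d\nu'-\int d_z^2\,d\nu\leq(1+\omega)W.
\end{equation}
Here the first inequality holds for all $z\in X$, and the second for
$z\in\clB_{2\delta}(x)$.

\emph{The measure $\mu$.} Let $\Sigma=\{y\in\conv A:d(x,y)=\delta\}$. We claim
that the unit mass at any point of $A_i\cap B$ can be transformed into a
measure on $\Sigma$ by finitely many splittings. For $i=1$ there is nothing to
prove. A point of $A_{i+1}\cap B$ lies on a geodesic with endpoints in $A_i$.
This geodesic meets $B$ in a segment, each end of which lies in $\Sigma$ or in
$A_i\cap B$. Split the mass to these two ends and apply induction.

In particular, the unit mass at $x$ can be split into a measure $\mu$ on
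$\Sigma$. Let $V$ be the total cost. Taking $z=x$ in \eqref{eq:split}, we get
\begin{equation}\label{eq:V}
 V\leq\delta^2\leq(1+\omega)V.
\end{equation}
Thus $V\geq\delta^2/2$, and \eqref{eq:split} implies \eqref{eq:gain}.

\emph{Random midpoints.} Put $\mu_0=\mu$, and let $\mu_{j+1}$ be the
distribution of the midpoint of two independent points with distribution
$\mu_j$. All these measures are supported in $B$. If $m$ is the midpoint of
$yy'$, convexity of the metric gives
$u_{i+1}(m)\leq\frac12(u_i(y)+u_i(y'))$. Hence
\begin{equation}\label{eq:mid}
 \int u_{n+k}\,d\mu_k\leq\int u_n\,d\mu.
\end{equation}

For the midpoints $m$ of $y_1y_2$ and $m'$ of $y_3y_4$, repeated use of
\eqref{eq:cat} gives
\[
 d(m,m')^2\leq\frac14\sum_{i=1,2}\ \sum_{l=3,4}d(y_i,y_l)^2
 -\frac14d(y_1,y_2)^2-\frac14d(y_3,y_4)^2.
\]
Averaging, we see that $\iint d^2\,d\mu_j\,d\mu_j$ drops at least by a factor
of two from $j$ to $j+1$. For $j=0$ it is at most $4\delta^2$, and
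$2^k\geq64\delta^{-4}$. So there is a point $b$ in the support of $\mu_k$ with
\begin{equation}\label{eq:b}
 \Bigl(\int d_b^2\,d\mu_k\Bigr)^{1/2}\leq\frac{\delta^3}4.
\end{equation}

\emph{Comparison of $x$ with $b$.} By construction, $\mu_j$ arises from
$\mu_{j+1}$ by splittings. Thus $\mu$ arises from $\mu_k$ by splittings, of
total cost $V'$, say. By \eqref{eq:split} with $z=x$ and by \eqref{eq:V}, we
have $V'\leq\delta^2\leq(1+\omega)V$. For $z\in\clB_{2\delta}(x)$, two
applications of \eqref{eq:split} give
\[
 d_z^2(x)+V\leq\int d_z^2\,d\mu\leq\int d_z^2\,d\mu_k+(1+\omega)^2V.
\]
Since $((1+\omega)^2-1)V\leq3\omega\delta^2=9\delta^4$, Minkowski's inequality
and \eqref{eq:b} yield
\[
 d(z,x)^2\leq\Bigl(d(z,b)+\frac{\delta^3}4\Bigr)^2+9\delta^4.
\]
Every point $z$ with $d(z,b)=\delta$ lies in $\clB_{2\delta}(x)$, and therefore
satisfies
\begin{equation}\label{eq:z}
 d(z,x)\leq\delta+\frac{\delta^3}4+\frac{9\delta^3}2
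 =d(z,b)+\frac{19}4\delta^3.
\end{equation}

Now let $q\in A_{n+k}$. Then $d(x,q)>2\delta$, so $d(b,q)>\delta$. Choose
$z\in bq$ with $d(z,b)=\delta$. By \eqref{eq:z},
\[
 d(x,q)\leq d(x,z)+d(z,q)\leq d(b,q)+\frac{19}4\delta^3.
\]
Take the infimum over $q$. As $u_{n+k}$ is $1$-Lipschitz, \eqref{eq:b} gives
\[
 u_{n+k}(x)\leq u_{n+k}(b)+\frac{19}4\delta^3
 \leq\int u_{n+k}\,d\mu_k+5\delta^3.
\]
Together with \eqref{eq:mid}, this proves \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Fix $p\in A$. Then $d_p\leq D$ on $\conv A$. Set
\[
 M_n=\sup_{\conv A}\bigl(u_n+12\delta\,d_p^2\bigr),\qquad
 T=\eta+2\delta+12\delta D^2.
\]
Let $x\in\conv A$. If $u_{n+k}(x)\leq\eta+2\delta$, then
$u_{n+k}(x)+12\delta\,d_p^2(x)\leq T$. Otherwise, Lemma~\ref{lem:step} gives
\[
 u_{n+k}(x)+12\delta\,d_p^2(x)
 \leq\int\bigl(u_n+12\delta\,d_p^2\bigr)\,d\mu+5\delta^3-6\delta^3
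 \leq M_n-\delta^3.
\]
Thus $M_{n+k}\leq\max\{T,M_n-\delta^3\}$. Since $M_1\leq D+12\delta D^2$ and
$N\delta^3\geq D$, we conclude that $M_{1+Nk}\leq T$.
\end{proof}

\subsection{The three cases}
We can now complete the proof of Theorem~\ref{thm:compact}.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(1) Let $o\in X$. A sufficiently small closed ball $B$ about $o$ is a CAT(0)
space whose curvature is bounded below. After rescaling, apply
Proposition~\ref{prop:uniform} in $B$, with $\eta=0$, to a finite set
$A\subset B$. The compact sets $A_n$ converge to $\conv A$ in the Hausdorff
distance. Hence $\conv A$ is totally bounded, and $\cconv A$ is compact. Since
$o$ was arbitrary, Theorem~\ref{thm:local} shows that $X$ has property (CH).

(2) Let $A\subset X$ be compact. We may assume that $Q\subset A$. Given
$\eta>0$, the curvature is bounded below on $\{x:d(x,A)>\eta\}$. By a rescaled
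version of Proposition~\ref{prop:uniform}, the hull $\conv A$ lies in the
$2\eta$-neighborhood of some compact set $A_n$. Thus it is totally bounded.

(3) Let $X\setminus\{o\}$ be locally isometric to a smooth surface. Geodesics
in $X\setminus\{o\}$ do not branch and can be extended locally. Local geodesics
in $X$ are minimizing, and $X$ is complete, so every point $x\neq o$ lies on a
unique ray from $o$. The direction of this ray at $x$ depends continuously on
$x$, and it is the gradient of $d_o$ by the first variation formula. Hence
each sphere $S$ about $o$ is a one-dimensional manifold, and the projection
$p\colon X\setminus\{o\}\to S$ along the rays is continuous.

On a geodesic avoiding $o$, the map $p$ is constant or injective. Indeed, if
two points of the geodesic lie on the same ray, then so does the segment
between them, and thus the whole geodesic.

By Theorem~\ref{thm:local}, it suffices to consider a finite set $A$. Choose
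the sphere $S$ so that the ball bounded by it contains $A$. From each
component of $S$ which meets $p(A\setminus\{o\})$, select a compact subset as
follows. If the component is a circle, take all of it. If it is a line, take
the smallest interval containing its intersection with $p(A\setminus\{o\})$.
Let $J$ be the union of the selected sets. Then
\[
 K=\{o\}\cup\bigcup_{y\in J}oy
\]
is compact and contains $A$. Consider a geodesic between two points of $K$. If
it contains $o$, it consists of radial segments and lies in $K$. Otherwise it
stays in the ball bounded by $S$, and it projects to a point of $J$ or to an
embedded arc in $S$ with endpoints in $J$. Such an arc lies in $J$. Therefore
$K$ is convex, and $\cconv A\subset K$ is compact.
\end{proof}

\begin{thebibliography}{AKP24}

\bibitem[AKP24]{AKP24}
S.~Alexander, V.~Kapovitch, and A.~Petrunin,
\emph{Alexandrov geometry: foundations},
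Graduate Studies in Mathematics 236, American Mathematical Society, 2024.

\bibitem[Anc94]{Anc94}
A.~Ancona,
\emph{Convexity at infinity and Brownian motion on manifolds with unbounded
negative curvature},
Rev. Mat. Iberoamericana \textbf{10} (1994), 189--220.

\bibitem[BKS24]{BKS24}
G.~Basso, Y.~Krifka, and E.~Soultanis,
\emph{A non-compact convex hull in generalized non-positive curvature},
Math. Ann. \textbf{390} (2024), 5863--5882.

\bibitem[Bor98]{Bor98}
A.~Borb\'ely,
\emph{The nonsolvability of the Dirichlet problem on negatively curved
manifolds},
Differential Geom. Appl. \textbf{8} (1998), 217--237.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[Duc18]{Duc18}
B.~Duchesne,
\emph{Groups acting on spaces of non-positive curvature},
Handbook of group actions, Vol.~III, International Press, 2018;
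arXiv:1603.04573.

\bibitem[Edm65]{Edm65}
J.~Edmonds,
\emph{On the surface duality of linear graphs},
J. Res. Nat. Bur. Standards Sect.~B \textbf{69B} (1965), 121--123.

\bibitem[EH99]{EH99}
A.~Es-Sahib and H.~Heinich,
\emph{Barycentre canonique pour un espace m\'etrique \`a courbure n\'egative},
S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer,
1999, 355--370.

\bibitem[Goo26]{Goo26}
A.~Goodwin,
\emph{A finite set with noncompact closed convex hull in a Hadamard space},
arXiv:2609.06455 (2026).

\bibitem[Gro93]{Gro93}
M.~Gromov,
\emph{Asymptotic invariants of infinite groups},
Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182,
Cambridge University Press, 1993.

\bibitem[Jos94]{Jos94}
J.~Jost,
\emph{Equilibrium maps between metric spaces},
Calc. Var. Partial Differential Equations \textbf{2} (1994), 173--204.

\bibitem[Lan99]{Lan99}
S.~Lang,
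\emph{Fundamentals of differential geometry},
Graduate Texts in Mathematics 191, Springer, 1999.

\bibitem[Lyt26]{Lyt26}
A.~Lytchak,
\emph{Non-compact convex hulls in CAT(0) spaces revisited},
arXiv:2609.12189 (2026).

\bibitem[Pet25]{Pet25}
A.~Petrunin,
\emph{A gallery of open problems in geometry that keep me puzzled and amused},
arXiv:2510.11908 (2025).

\bibitem[Pis81]{Pis81}
G.~Pisier,
\emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No.~5, \'Ecole
Polytechnique, 1981.

\bibitem[Stu02]{Stu02}
K.-T.~Sturm,
\emph{Nonlinear martingale theory for processes with values in metric spaces
of nonpositive curvature},
Ann. Probab. \textbf{30} (2002), 1195--1222.

\end{thebibliography}

\end{document}
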